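\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Secondary Constraints And Degrees Of Freedom\\ In New General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
New general relativity splits into nine types according to its primary constraints. We derive the secondary constraints of all types and complete the constraint algorithm on an explicit, non-empty, open branch of each. Types 1 to 9 are found to have $8,6,5,5,7,2,0,5,1$ degrees of freedom. This corrects the values in the literature for Type 8 (four or six) and Type 9 (three). The local symmetries which have been attributed to Types 3 and 7 are shown to be absent. The purely axial Type 9, which was thought to have no gauge freedom beyond diffeomorphisms, has two further arbitrary functions wherever its axial torsion is non-zero. Types 3 and 8 turn out to be models of generalized massive gravity, and Type 7 has a locally unique solution with non-null vector torsion.
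\end{abstract}

\section{Conventions}

Spacetime indices are Greek, spatial indices are lower case Latin and Lorentz indices are upper case Latin, with $\eta_{AB}=\mathrm{diag}(-1,1,1,1)$. A dot between two vectors denotes contraction. The tetrad is $\theta^A$ and its inverse is $e_A$. We use the Weitzenb\"ock gauge $T^A=\dd\theta^A$.

A spatial slice has metric $h_{ij}=\theta_i\cdot\theta_j$, volume form $\vol$, Levi-Civita derivative $D_i$ and unit normal $\xi^A$. Lapse and shift are defined by $\theta^A{}_0=\alpha\xi^A+\beta^i\theta^A{}_i$. They are treated as multipliers, so the phase space $(\theta^A{}_i,\pi_A^i)$ has 24 dimensions per point. Spatial indices which are summed in the same position refer to an orthonormal triad. We work locally and in vacuum, and we drop spatial boundary terms.

\section{Introduction}

Teleparallel gravity describes the gravitational field by the torsion of a flat connection. Its most general parity-even quadratic action defines new general relativity (NGR) \cite{HS},
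\begin{equation}\label{action}
S=\int|\theta|\,(c_1T_{\rm ax}+c_2T_{\rm ten}+c_3T_{\rm vec})\,\dd^4x .
\end{equation}
With $I_1=T_{\rho\mu\nu}T^{\rho\mu\nu}$, $I_2=T_{\rho\mu\nu}T^{\mu\rho\nu}$ and $v_\mu=T^\rho{}_{\rho\mu}$, the three scalars are
\[
T_{\rm ax}=-\tfrac1{18}(I_1-2I_2),\qquad T_{\rm vec}=v_\mu v^\mu,\qquad T_{\rm ten}=\tfrac12(I_1+I_2-T_{\rm vec}).
\]
Blixt, Hohmann, Kr\v{s}\v{s}\'ak and Pfeifer \cite{BHP,BHKP} showed that $3$, $3$, $5$ and $1$ primary constraints appear when, respectively,
\[
A_{\mathcal V}=c_2+c_3,\qquad A_{\mathcal A}=\tfrac12c_2-\tfrac29c_1,\qquad A_{\mathcal S}=\tfrac32c_2,\qquad A_{\mathcal T}=3c_3
\]
vanish. This gives nine types, which we number as in \cite{TB} and list in Table~\ref{tab}. The secondary constraints were left open in \cite{BHKP}.

Canonical analyses exist for the equivalent of general relativity (Type 6) \cite{BN}, for the one-parameter theory (Type 2) \cite{CCN} and for a model of Type 1 \cite{OS}. Counts for all types were given by Tomonari and Blixt \cite{TB,T} and are used in cosmology \cite{TBB}. However, the analysis in \cite{TB,T} takes the Hamiltonian constraint to commute with the primary constraints. We compute these brackets and find that they do not vanish in general. As a result the number of degrees of freedom changes in Types 8 and 9, and the constraints or their classification change in Types 3, 4 and 7.

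We use the Faddeev--Jackiw form of Dirac's algorithm \cite{GNH,FJ}. What makes it tractable here is that the null directions of the symplectic form can be integrated explicitly, and that the Hamiltonian depends on them without derivatives.

\section{Method}

It is convenient to use the couplings
\[
\kappa=\tfrac32c_2=A_{\mathcal S},\qquad \gamma=\tfrac19c_1-\tfrac14c_2=-\tfrac12A_{\mathcal A},\qquad \zeta=c_2+c_3=A_{\mathcal V},
\]
for which $A_{\mathcal T}=3\zeta-2\kappa$.

\paragraph{Primary constraints.}
Velocities occur only in $T^A{}_{\perp i}=\alpha^{-1}[\dot\theta^A{}_i-\mathcal L_\beta\theta^A{}_i-\partial_i(\alpha\xi^A)]$. In an orthonormal frame adapted to the slice we write
\begin{align*}
T^\perp{}_{\perp i}&=u_i, & T^j{}_{\perp i}&=s_{ji}+\tfrac13E\delta_{ji}+\epsilon_{jik}w_k,\\
T^\perp{}_{ij}&=\epsilon_{ijk}z_k, & T^l{}_{ij}&=\epsilon_{ijk}\bigl(n_{lk}+\tfrac13p\,\delta_{lk}-\epsilon_{lka}t_a\bigr),
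\end{align*}
with $s$ and $n$ symmetric and trace-free. Since $\xi\cdot\theta_i=0$,
\begin{equation}\label{twist}
\epsilon_{ijk}\,\theta_i\cdot\partial_j\xi=-z_k .
\end{equation}
The vector torsion is $v_\perp=-E$, $v_i=u_i+2t_i$. The axial torsion $H=\theta_A\wedge\dd\theta^A$ has $H_{123}=p$ and $H_{\perp ij}=-\epsilon_{ijk}(z+2w)_k$. Using $H_{ABC}H^{ABC}=3(I_1-2I_2)$ and
\[
\tfrac12I_1=u^2-s^2-\tfrac13E^2-2w^2-z^2+n^2+\tfrac13p^2+2t^2,
\]
we obtain
\begin{equation}\label{split}
\begin{gathered}
9T_{\rm ax}=(z+2w)^2-p^2,\qquad T_{\rm vec}=(u+2t)^2-E^2,\\
T_{\rm ten}=\tfrac32(n^2-s^2)+(u-t)^2-(w-z)^2 .
\end{gathered}
\end{equation}
The momenta are $\pi^i_A=\sqrt h\,[-U^i\xi_A+\theta_{Aj}(S^{ji}+\varpi h^{ji}+\frac12\epsilon^{jik}W_k)]$, where
\begin{equation}\label{mom}
U=2\zeta u+(4c_3-2c_2)t,\quad W=8\gamma w+(4\gamma+3c_2)z,\quad S=-3c_2s,\quad \varpi=-2c_3E .
\end{equation}
When the coefficient of a velocity vanishes, the corresponding relation is a primary constraint of \cite{BHKP}.

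\paragraph{First-order action.}
The scalar in \eqref{action} equals $\kappa\mathbb T_{\rm GR}+9\gamma T_{\rm ax}+\zeta T_{\rm vec}$. Here $\mathbb T_{\rm GR}=\frac32T_{\rm ax}+\frac23T_{\rm ten}-\frac23T_{\rm vec}$ is minus the Ricci scalar $R(g)$ up to a divergence \cite{HS}. Also $v_A=-\nabla_\mu e_A{}^\mu$, with $\nabla$ the Levi-Civita derivative. Introducing four scalars $B^A$ and a one-form $\Bc$, we find that \eqref{action} is equivalent to
\begin{equation}\label{cov}
S=\int|\theta|\Bigl[-\kappa R(g)+e_A{}^\mu\partial_\mu B^A-\frac{B^2}{4\zeta}-\frac{\Bc^2}{16\gamma}\Bigr]\dd^4x+\frac12\int\Bc\wedge H .
\end{equation}
The field $B$ is omitted if $\zeta=0$, and $\Bc$ is omitted if $\gamma=0$.

Let $b$ be the spatial part of $\Bc$. After the normal component is eliminated, the axial terms are
\[
\alpha\sqrt h\,\Bigl[\tfrac12\,b\cdot(z+2w)-\frac{b^2}{16\gamma}-\gamma p^2\Bigr].
\]
By \eqref{twist}, $2\alpha w_k=\epsilon_{jik}\,\theta_j\cdot(\dot\theta-\mathcal L_\beta\theta)_i+\alpha z_k$. In the vector terms we insert $e_A{}^\mu\partial_\mu=-\alpha^{-1}\xi_A(\partial_t-\beta^i\partial_i)+\theta_A{}^i\partial_i$ and integrate by parts. The curvature term is put in ADM form, with momentum $\Pi^{ij}$ of trace $\Pi$, and is omitted if $\kappa=0$. For the fields $\phi=(\theta^A{}_i,\Pi^{ij},B^A,b_i)$ this gives
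\begin{align}
S&=\int\dd t\,\Bigl[\Theta(\dot\phi)-\int(\alpha\Hc+\beta^i\Hc_i)\,\dd^3x\Bigr],\qquad \int\beta^i\Hc_i\,\dd^3x=\Theta(\mathcal L_\beta\phi),\label{first}\\
\Theta&=\int\bigl[\Pi^{ij}\delta h_{ij}+B\cdot\delta(\sqrt h\,\xi)\bigr]\dd^3x+\frac12\int b\wedge\theta_A\wedge\delta\theta^A,\label{Theta}\\
\Hc&=-\frac{\Pi^{ij}\Pi_{ij}-\frac12\Pi^2}{\kappa\sqrt h}+\sqrt h\,\Bigl[\kappa R(h)+\frac{B^2}{4\zeta}-\tr M+\frac{b^2}{16\gamma}-b\cdot z+\gamma p^2\Bigr],\label{Ham}
\end{align}
where $M_{ij}=\theta_i\cdot\partial_jB$. Explicitly, $\Hc_i=-2D_j\Pi^j{}_i-\sqrt h\,\xi\cdot\partial_iB+\Hc^{\rm ax}_i$, and Cartan's formula gives
\begin{equation}\label{Hax}
\Hc_i^{\rm ax}\,\dd^3x=\tfrac12\bigl[\theta_{Ai}(2b\wedge\dd\theta^A-\dd b\wedge\theta^A)-b_i\,\theta_A\wedge\dd\theta^A\bigr].
\end{equation}

Writing $\Theta=\int\pi_A^i\delta\theta^A{}_i\,\dd^3x$ recovers the momenta, up to the canonical transformation due to the discarded total derivative. If $\kappa\zeta=0$, the map $\phi\mapsto(\theta,\pi)$ is injective and parametrizes the primary constraint surface. If $\kappa\zeta\ne0$, there is one redundant variable, which is dealt with below.

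\paragraph{Reduction.}
The form $\Theta$ contains no derivatives. Suppose that $\Omega=\delta\Theta$ has constant rank $2N$ per point. Darboux's theorem then gives pointwise coordinates $(Q^n,P_n,\lambda^a)$ in which $\Theta=\int P_n\delta Q^n$ up to an exact term. The $\lambda^a$ run along the kernel of $\Omega$. The variation of $\Theta(\mathcal L_\beta\phi)$ is $\Omega(\delta\phi,\mathcal L_\beta\phi)$, so $\Hc_i$ does not depend on $\lambda^a$.

Suppose also that $\Hc$ contains no derivatives of $\lambda^a$. The equations of $\lambda^a$ are then
\begin{equation}\label{chi}
\chi_a:=\frac{\partial\Hc}{\partial\lambda^a}=0,\qquad\text{with Jacobian}\qquad \Delta_{ab}=\frac{\partial^2\Hc}{\partial\lambda^a\partial\lambda^b}.
\end{equation}
On the primary constraint surface these are the secondary constraints other than $\Hc$ and $\Hc_i$. We call a solution of all constraints \emph{regular} if $\det\Delta\neq0$. The following criterion will be used repeatedly.

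\begin{quote}\itshape
Near regular data no further constraints arise. The constraints $\Hc,\Hc_i$ are independent and first class on the reduced phase space, and there are $N-4$ degrees of freedom.
\end{quote}

To prove it, solve \eqref{chi} pointwise for $\lambda^a$ and substitute in \eqref{first}. The result is a local canonical action for $(Q,P)$ with multipliers $\alpha,\beta^i$. Let $\mathcal E^\mu_A$, $\mathcal E^\mu$ and $\mathcal E_A$ be the variational derivatives of \eqref{cov} with respect to $\theta^A{}_\mu$, $\Bc_\mu$ and $B^A$. Diffeomorphism invariance gives
\begin{equation}\label{noether}
\partial_\mu(\theta^A{}_\rho\mathcal E_A^\mu+\Bc_\rho\mathcal E^\mu)=\mathcal E_A^\mu\partial_\rho\theta^A{}_\mu+\mathcal E^\mu\partial_\rho\Bc_\mu+\mathcal E_A\partial_\rho B^A .
\end{equation}
We have $\mathcal E^0=0$ because $\Bc_0$ was eliminated, and the projections of $-\mathcal E^0_A$ are $\Hc$ and $\Hc_i$. When Hamilton's equations hold, \eqref{noether} is therefore a homogeneous linear evolution equation for $\Hc,\Hc_i$. These constraints are thus preserved for arbitrary $\alpha,\beta^i$, which means that they are first class and that the algorithm ends.

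For independence, note that the solution is unique as a formal series in $t$ once $\alpha,\beta^i$ are chosen. By covariance, different choices give coordinate transforms of the same solution. The torsion on the slice is hence independent of the choice, and the constraints generate
\[
\dot\theta^A{}_i=\partial_iX^A+T^A{}_{Bi}X^B,\qquad X^A=\alpha\xi^A+\beta^j\theta^A{}_j .
\]
By linearity this holds for all $X$. If $X$ has compact support and the right side vanishes, uniqueness for ordinary differential equations gives $X=0$. So there is no identity among the four constraints, which proves the criterion.

\paragraph{Types 1, 3 and 8.}
For $\kappa\zeta\neq0$ the redundancy which leaves $\pi_A^i$ unchanged is
\[
B^A\to B^A+\tau\xi^A,\qquad \Pi^{ij}\to\Pi^{ij}+\tfrac12\tau\sqrt h\,h^{ij}.
\]
No derivative of $\tau$ enters $M$, because $\theta_i\cdot\xi=0$. Substitution in \eqref{Ham} gives
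\begin{equation}\label{tau}
\Hc\to\Hc+\sqrt h\Bigl(\tau\psi+\frac{A_{\mathcal T}}{8\kappa\zeta}\tau^2\Bigr),\qquad \psi=\frac{\Pi}{2\kappa\sqrt h}+\frac{B\cdot\xi}{2\zeta}-\theta^i\cdot\partial_i\xi .
\end{equation}
If $A_{\mathcal T}\ne0$, the equation of $\tau$ only fixes $\tau$. If $A_{\mathcal T}=0$, then $\psi$ is the primary trace constraint and $\tau$ is its multiplier. In Type 1 the map to $(\theta,\pi)$ is onto, so $N=12$ and all data are regular.

Types 3 and 8 have $\gamma=0$, and
\[
\Theta=\int\Bigl[\bigl(\Pi^{ij}+\tfrac12\sqrt h\,(B\cdot\xi)h^{ij}\bigr)\delta h_{ij}+\sqrt h\,B\cdot\delta\xi\Bigr]\dd^3x .
\]
The nine variables $(h,\xi)$ have independent conjugates, so $N=9$. The kernel consists of $\tau$ and the rotations $\theta_i\to\theta_l(e^\rho)_{li}$, where $\rho_{li}=\epsilon_{lik}\rho_k$. A rotation affects only $\tr M$, which becomes $(e^\rho)_{li}M_{li}$ and contains no derivative of $\rho$. Using \eqref{twist} and \eqref{tau}, the change of $\Hc/\sqrt h$ to second order is
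\begin{equation}\label{exp38}
\tau\psi-\epsilon_{ijk}M_{ij}\rho_k+\tfrac12G_{ij}\rho_i\rho_j+\tau\,z\cdot\rho+\frac{A_{\mathcal T}}{8\kappa\zeta}\tau^2,\qquad G_{ij}=\delta_{ij}\tr M-M_{(ij)} .
\end{equation}
The equations \eqref{chi} are $\psi=0$ and $M_{[ij]}=0$. Data are regular if
\begin{equation}\label{D38}
\mathcal D:=\frac{A_{\mathcal T}}{4\kappa\zeta}\det G-z_i\,(\operatorname{adj}G)_{ij}\,z_j\neq0,
\end{equation}
where $\operatorname{adj}G$ is the adjugate matrix. Both types then have five degrees of freedom.

In Type 3 the equations $M_{[ij]}=0$ are three secondary constraints. In Type 8 the component of $\epsilon_{ijk}M_{ij}=0$ along $z$ fixes the multiplier $\tau$, and the other two components are secondary constraints. The additional primary constraint of Type 8 thus replaces a secondary one, and the count is unchanged. The reason is the term $\tau\,z\cdot\rho$, which is the bracket of the trace constraint with the rotation constraints.

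\paragraph{Types 6 and 7.}
In Type 6 only the ADM terms remain. They do not depend on the six Lorentz directions, which gives the known two degrees of freedom.

In Type 7 only the vector terms remain, so $\Theta=\int B\cdot\delta(\sqrt h\,\xi)\,\dd^3x$ and $N=4$. The kernel is $\theta_i\to\theta_l(e^\lambda)_{li}$ with $\tr\lambda=0$, under which $\tr M\to\tr(e^{-\lambda}M)$. The eight secondary constraints are
\begin{equation}
M_{ij}-\tfrac13\delta_{ij}\tr M=0 .
\end{equation}
The Hessian is the quadratic form $-\frac13\sqrt h\,\tr M\,\tr\lambda^2$, and $\Hc=0$ gives $\tr M=B^2/4\zeta=\zeta T_{\rm vec}$. Data are therefore regular exactly when $T_{\rm vec}\ne0$.

\paragraph{Type 5.}
Here $c_3=0$, and we use the original variables \eqref{mom}. The surface $\varpi=0$ has $N=11$. Its kernel is the flow generated by $\varpi$, namely $\theta\to e^\sigma\theta$, $\pi\to e^{-\sigma}\pi$. The Legendre transform of \eqref{split} is $\Hc=\mathcal K+\mathcal J+\mathcal U$, with
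\begin{align*}
\mathcal K&=\sqrt h\,\Bigl[\frac{U^2}{4c_2}+\frac{W^2}{16\gamma}-\frac{S^2}{6c_2}\Bigr],\qquad
\mathcal U=\sqrt h\,\Bigl[\frac{c_1}{9}p^2-\frac{3c_2}{2}n^2+\frac{c_1c_2}{4\gamma}z^2\Bigr],\\
\mathcal J&=-\xi\cdot\partial_i\pi^i+\sqrt h\,\Bigl[U\cdot t-\frac{4\gamma+3c_2}{8\gamma}\,W\cdot z\Bigr].
\end{align*}
Along the flow, the triad components of $U,W,S$ scale by $e^{-3\sigma}$ and those of $z,n,p$ by $e^{-\sigma}$, while $t\to e^{-\sigma}(t-\dd\sigma)$. The two terms with $\dd\sigma$ cancel in $\mathcal J$, so
\[
\Hc\to e^{-3\sigma}\mathcal K+e^{-\sigma}\mathcal J+e^{\sigma}\mathcal U .
\]
Given $\Hc=0$, the secondary constraint is $\mathcal K=\mathcal U$. It follows that $\mathcal J=-2\mathcal K$ and $\Delta=9\mathcal K+\mathcal J+\mathcal U=8\mathcal K$.

\paragraph{The kernel in Types 2, 4 and 9.}
The momentum variables of these types are $(\Pi,b)$, $(B,b)$ and $b$, respectively. Assume $b\ne0$ and choose an orthonormal triad $\omega^i$ with $b=|b|\omega^3$. On the slice write
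\[
\theta^A=\theta_\perp^A+m_3^A\omega^3,\qquad \theta^A_\perp=m_1^A\omega^1+m_2^A\omega^2,
\]
so that $(\xi,m_1,m_2,m_3)$ is orthonormal. The axial part of $\Omega(\delta,\delta')$ is the integral of
\begin{equation}\label{Omax}
\tfrac12\bigl(\delta b\wedge\theta_A\wedge\delta'\theta^A-\delta'b\wedge\theta_A\wedge\delta\theta^A\bigr)+b\wedge\delta\theta_A\wedge\delta'\theta^A .
\end{equation}

Let $\delta$ be in the kernel, with $\delta\theta^A{}_i=l_i\xi^A+k_{ji}\theta^{Aj}$. It is determined by $\delta\theta$, since $\phi\mapsto(\theta,\pi)$ is injective and linear in the momenta. Pairing with $\delta'b$ shows that $k$ is symmetric. In Type 2, pairing with $\delta'\Pi$ then gives $k=0$. In Type 4, pairing with $\delta'B$ gives $l=0$ and $\tr k=0$.

Next pair with a variation $\delta'\theta$ which obeys the same restrictions. Only the last term of \eqref{Omax} survives, and it gives $\epsilon_{aij}b_a[(kk')_{ij}-l_il'_j]=0$. Hence $l$ is parallel to $b$, and $k$ commutes with rotations about $b$. These possibilities are spanned by
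\[
X_1:\ \delta\theta^A=\xi^A\omega^3,\qquad X_2:\ \delta\theta^A=m_3^A\omega^3,\qquad X_3:\ \delta\theta^A=\theta^A,\ \ \delta b=-2b,
\]
with all other variations zero. Each of them annihilates \eqref{Omax}. Moreover $X_1$ preserves $h$, and $X_3-3X_2$ preserves $\sqrt h\,\xi$. The kernel is therefore spanned by $X_1$ in Type 2, by $X_3-3X_2$ in Type 4, and by all three vectors in Type 9. This gives $N=10$, $9$ and $6$, respectively.

To follow $\Hc$ along these directions, define
\begin{align*}
r\,\vol&=\xi_A\,\omega^3\wedge\dd\theta_\perp^A, & q\,\vol&=m_{3A}\,\omega^3\wedge\dd\theta^A_\perp,\\
p_\perp\vol&=\theta_{\perp A}\wedge\dd\theta_\perp^A, & p_\parallel\vol&=\omega^3\wedge\dd\omega^3 .
\end{align*}
From $\dd(m_3\cdot\theta_\perp)=0$ and \eqref{Hax} we get
\begin{equation}\label{parts}
p=p_\perp+2q+p_\parallel,\qquad -b\cdot z=|b|r,\qquad \Hc_3^{\rm ax}=-\tfrac12\sqrt h\,|b|\,p_\perp ,
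\end{equation}
where $\Hc_3^{\rm ax}$ is the triad component along $b$.

\paragraph{Types 2 and 4.}
The flow of $X_1$ boosts $(\xi,m_3)$ and leaves $\theta_\perp$, $\omega^3$, $b$ and $\Pi$ fixed. So $r\to r\cosh\lambda+q\sinh\lambda$ and $q\to q\cosh\lambda+r\sinh\lambda$, and nothing else in $\Hc$ changes. For Type 2 this gives
\begin{equation}\label{type2}
\frac{\chi}{\sqrt h}=|b|q+4\gamma pr,\qquad \Delta_2:=\frac{\Delta}{\sqrt h}=|b|r+8\gamma r^2+4\gamma pq .
\end{equation}

The flow of $X_3-3X_2$ is $\theta_\perp\to e^\lambda\theta_\perp$, $\omega^3\to e^{-2\lambda}\omega^3$, with $\sqrt h$, $|b|$ and $B$ fixed. Terms with $\dd\lambda$ drop out of $r$ and $q$ by orthogonality, and out of $p_\perp$ and $p_\parallel$ by antisymmetry. With $M_\perp=M_{11}+M_{22}$, the part of $\Hc/\sqrt h$ which depends on $\lambda$ is
\[
e^{-\lambda}(|b|r-M_\perp)-e^{2\lambda}M_{33}+\gamma\bigl(e^{2\lambda}p_\perp+2e^{-\lambda}q+e^{-4\lambda}p_\parallel\bigr)^2 .
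\]
Put $p'=2p_\perp-2q-4p_\parallel$ and $p''=4p_\perp+2q+16p_\parallel$. For Type 4 we find
\begin{equation}\label{type4}
\begin{aligned}
\chi/\sqrt h&=M_\perp-2M_{33}-|b|r+2\gamma pp',\\
\Delta_4:=\Delta/\sqrt h&=|b|r-M_\perp-4M_{33}+2\gamma(p'^2+pp'').
\end{aligned}
\end{equation}

\paragraph{Type 9.}
This type needs a separate argument, because its Hessian is degenerate. If $b=0$, then $\Hc=0$ gives $p=0$. The assumption $b\neq0$ therefore covers all data with non-zero axial torsion.

Choose a reference point on each leaf of the kernel, and set $L_\pm=m_3\pm\xi$ and $j_\pm=q\pm r$ there. The leaf consists of the points
\[
\theta'^A=e^\sigma(\theta_\perp^A+Y^A\omega^3),\qquad b'=e^{-2\sigma}b,\qquad Y=\tfrac12(Y^+L_++Y^-L_-),\quad Y^\pm>0 .
\]
With $|Y|^2=Y^+Y^-$, the normal at such a point is $(Y^+L_+-Y^-L_-)/(2|Y|)$. Furthermore $\sqrt{h'}=e^{3\sigma}|Y|\sqrt h$ and $|b'|=e^{-3\sigma}|b|/|Y|$. The computation leading to \eqref{parts} gives $\theta'_A\wedge\dd\theta'^A=e^{2\sigma}\tilde p\,\vol$, where
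\[
\tilde p=p_\perp+Y^+j_++Y^-j_-+Y^+Y^-p_\parallel .
\]
We take $\tilde\alpha=\alpha e^{-\sigma}/|Y|$ as an independent variable in place of $\alpha$. Then
\begin{equation}
\alpha\Hc=\tilde\alpha\sqrt h\,\Bigl[\frac{e^{-2\sigma}b^2}{16\gamma}+\gamma e^{2\sigma}\tilde p^{\,2}+\frac{|b|}{2}(Y^+j_+-Y^-j_-)\Bigr].
\end{equation}
The equation of $\sigma$ requires $\tilde p\neq0$ and has the unique non-degenerate solution $e^{2\sigma}=|b|/(4|\gamma\tilde p|)$. Substituting it gives
\begin{equation}\label{H9}
\alpha\Hc=\pm\tfrac12\tilde\alpha\sqrt h\,|b|\,\bigl(p_\perp+2Y^\pm j_\pm+Y^+Y^-p_\parallel\bigr),
\end{equation}
where $\pm$ is the sign of $\gamma\tilde p$.

By \eqref{parts}, $p_\perp$ is already one of the momentum constraints. The six variables $\tilde\alpha,\beta^i,Y^\pm$ therefore enter the action only as multipliers of five constraints on the twelve-dimensional reduced space,
\begin{equation}\label{five}
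b\wedge\dd b=0,\qquad L_{\pm A}\,b\wedge\dd\theta^A=0,\qquad \Hc_i=0 .
\end{equation}
These five are independent. Indeed, take coordinates with $\omega^i=\dd x^i$ at a point. By \eqref{Hax} they can be solved there, in the order written, for
\[
\partial_1b_2,\qquad L_\pm\cdot\partial_1\theta_2,\qquad m_1\cdot\partial_1\theta_2,\qquad m_2\cdot\partial_1\theta_2,\qquad m_2\cdot\partial_1\theta_3 .
\]

They are also first class. For $\Hc_i$ this follows from spatial covariance. For the first constraint, write $\dd b=\eta\wedge b$ on the constraint surface. For a smearing function $f$,
\[
\delta\int f\,b\wedge\dd b=\int\delta b\wedge(\dd f+2f\eta)\wedge b .
\]
Comparison with \eqref{Omax} shows that its flow is $\delta b=0$, $\delta\theta^A=f^Ab$, with $f_A\theta^A$ a constant multiple of $\dd f+2f\eta$. This flow preserves $b$ and the restriction of $\theta^A$ to $\ker b$, and hence the null directions $L_\pm$. It also preserves $b\wedge\dd\theta^A$ when $b\wedge\dd b=0$. The first constraint thus commutes weakly with all of \eqref{five}.

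Finally, evolve data obeying \eqref{five} with arbitrary multipliers. All field equations of \eqref{cov} hold at the initial instant, so \eqref{noether} gives $\dot\Hc=0$ there. We have just shown that $\dot p_\perp=\dot p_\parallel=0$. By \eqref{H9}, $j_\pm=0$ is then preserved as well, so it is first class.

Type 9 therefore has $6-5=1$ degree of freedom, and $Y^\pm$ remain arbitrary in addition to lapse and shift. In the 24-dimensional phase space, the secondary constraints besides $\Hc,\Hc_i$ can be taken to be
\begin{equation}
b\wedge\dd b=0,\qquad b^2=16\gamma^2p^2 .
\end{equation}
Two primary constraints, which shift $Y^\pm$, are first class. The other seven are second class together with the equation of $\sigma$.

\section{Results}

Table~\ref{tab} collects the constraint structure. In each row the number of degrees of freedom is $8-n_1-\frac12n_2$, where $n_1$ and $n_2$ count the first and second class constraints beyond the four diffeomorphism constraints.

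\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Type & Vanishing $A_I$ & Branch & Primary & Secondary & $n_1$ & $n_2$ & Degrees of freedom & In \cite{TB,T}\\ \hline
1 & none & all data & 0 & 0 & 0 & 0 & 8 & 8\\ \hline
2 & $\mathcal V$ & $b,\Delta_2\ne0$ & 3 & 1 & 0 & 4 & 6 & 6\\ \hline
3 & $\mathcal A$ & $\mathcal D\ne0$ & 3 & 3 & 0 & 6 & 5 & 5\\ \hline
4 & $\mathcal S$ & $b,\Delta_4\ne0$ & 5 & 1 & 0 & 6 & 5 & 5\\ \hline
5 & $\mathcal T$ & $\mathcal K\ne0$ & 1 & 1 & 0 & 2 & 7 & 7\\ \hline
6 & $\mathcal V,\mathcal A$ & all data & 6 & 0 & 6 & 0 & 2 & 2\\ \hline
7 & $\mathcal A,\mathcal S$ & $T_{\rm vec}\ne0$ & 8 & 8 & 0 & 16 & 0 & 0\\ \hline
8 & $\mathcal A,\mathcal T$ & $\mathcal D\ne0$ & 4 & 2 & 0 & 6 & \textbf{5} & 4 or 6\\ \hline
9 & $\mathcal V,\mathcal S,\mathcal T$ & $H\ne0$ & 9 & 2 & 3 & 8 & \textbf{1} & 3\\ \hline
\end{tabular}
\caption{Constraints of NGR other than $\Hc$ and $\Hc_i$. The functions $\mathcal D$, $\Delta_2$ and $\Delta_4$ are given in \eqref{D38}, \eqref{type2} and \eqref{type4}.}
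\label{tab}
\end{table}

Each branch is an open subset of the constraint surface. It remains to show that none is empty, since the constraints could force a determinant to vanish. Minkowski space settles Types 1 and 6. The following data work for all couplings of the given type.

\paragraph{Type 2.}
Take $\theta^A=(\sinh(\mu x^1)\dd x^2,\ \dd x^1,\ \cosh(\mu x^1)\dd x^2,\ \dd x^3)$, with $\mu$, $\Pi^{ij}$ and $b=|b|\dd x^3$ constant. Then $h_{ij}=\delta_{ij}$, $p=q=0$ and $r=-\mu$, so $\chi=\Hc_i=0$. The form $\Pi^{ij}\Pi_{ij}-\frac12\Pi^2$ takes every real value, so $\Hc=0$ can be solved. Finally, $\Delta_2=\mu(8\gamma\mu-|b|)$ is non-zero for all but two values of $\mu$.

\paragraph{Types 3 and 8.}
Take $B^A=(0,x^1,x^2,x^3)$ and analytic $h,\xi$ with $h_{ij}=\delta_{ij}$ and $\xi^A=(1,0,0,0)$ at the origin. By polar decomposition there is an analytic $\theta^A{}_i$ with these $h,\xi$ for which $M$ is symmetric and positive. At the origin $G_{ij}=2\delta_{ij}$, and $z$ is the curl of the spatial part of $\xi^A$, which we may choose freely. For small $z\ne0$,
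\[
\mathcal D=\frac{2A_{\mathcal T}}{\kappa\zeta}-4z^2\ne0
\]
in both types.

The equation $\psi=0$ fixes the trace $\Pi$, and $\Hc=0$ fixes the squared norm of the trace-free part of $\Pi^{ij}$. We make this norm positive by choosing $R(h)$ at the origin, which affects none of the quantities above. We then solve these two equations for $\Pi^{33}$ and $\Pi^{23}$, near values with $\Pi^{23}\neq0$, and prescribe $\Pi^{22}$. The equations $\Hc_i=0$ become a Cauchy--Kovalevskaya system in $x^1$ for the three components $\Pi^{1j}$, which has local solutions.

\paragraph{Type 4.}
Take $\theta^A=(0,\dd x^i)$ and constant $b=|b|\dd x^3\ne0$. Let $B^A=(B^0,f_1,0,f_3)$ with $B^0$ constant, and put $F=B_AB^A/4\zeta+b^2/16\gamma$. Then $\Hc_i=0$, and $\Hc=\chi=0$ become
\[
\partial_1f_1=\tfrac23F,\qquad \partial_3f_3=\tfrac13F .
\]
The plane $x^1+x^3=0$ is non-characteristic, so there are local analytic solutions with $F\neq0$. They have $\Delta_4=-2F\neq0$.

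\paragraph{Type 5.}
Take $\theta^A=m_i^A(x^1)\dd x^i$, where the orthonormal frame obeys
\[
\partial_1\xi=\mu m_1,\qquad \partial_1m_1=\mu\xi,\qquad \partial_1m_2=m_3,\qquad \partial_1m_3=-m_2 .
\]
Then $z=t=0$, $p=2$ and $n^2=\frac23$, so $\mathcal U=4\gamma$. Choose constants $U=(U_1,0,0)$, $W=\mu U$ and $S=-(4\gamma/\mu)\,\mathrm{diag}(2,-1,-1)$. The only non-trivial component of $\Hc_i=\pi^j_AT^A{}_{ij}-\theta_i\cdot\partial_j\pi^j$ is $\Hc_1=\mu U_1-W_1=0$, and $\mathcal J=-8\gamma$. The remaining condition $\mathcal K=4\gamma$ reads
\[
U_1^2\Bigl(1+\frac{c_2\mu^2}{4\gamma}\Bigr)=\frac{64\gamma^2}{\mu^2}+16\gamma c_2 .
\]
It has real solutions for small $\mu\neq0$, and these have $\mathcal K\neq0$.

\paragraph{Type 7.}
This type can be solved completely. The tetrad equation of \eqref{cov} is
\[
\dd B^A=\Bigl(e_C{}^\mu\partial_\mu B^C-\frac{B^2}{4\zeta}\Bigr)\theta^A .
\]
Using its trace, it becomes $\dd B^A=(B^2/12\zeta)\,\theta^A$. Where $B^2\neq0$ the $B^A$ are therefore coordinates, and
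\begin{equation}\label{sol7}
\theta^A=\frac{12\zeta\,\dd B^A}{B_CB^C}.
\end{equation}
This tetrad has $v_A=B_A/2\zeta$, which is the remaining field equation. So the branch consists of one solution up to local diffeomorphisms, in agreement with the table.

\paragraph{Type 9.}
The field equations of \eqref{cov} are $*\Bc=4\gamma H$ and
\[
\dd\Bc\wedge\theta^A-2\Bc\wedge\dd\theta^A+\Bc^AH-\frac{\Bc^2}{8\gamma}*\theta^A=0 ,
\]
where $*$ is the spacetime Hodge dual. In a null basis with $g=2\theta^+\theta^-+(\theta^1)^2+(\theta^2)^2$, take
\begin{equation}\label{sol9}
\theta^-=\dd x^-,\quad \theta^+=\dd x^++x^1\dd x^2+\Phi\,\dd x^-,\quad \theta^1=\dd x^1,\quad \theta^2=\dd x^2-x^1\dd x^- .
\end{equation}
Here $\Phi$ is an arbitrary function of all four coordinates. We find $H=2\,\dd x^-\wedge\dd x^1\wedge\dd x^2\neq0$, so $\Bc$ is a constant multiple of the null form $\dd x^-$. The only non-trivial field equation is $2\,\dd x^-\wedge\dd\theta^+=H$, which holds. The metric is
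\[
g=2\,\dd x^+\dd x^-+\bigl(2\Phi+(x^1)^2\bigr)(\dd x^-)^2+(\dd x^1)^2+(\dd x^2)^2,
\]
with Ricci scalar $2\partial_+^2\Phi$. It can be made flat outside an arbitrarily small spacetime region and curved inside it. This shows directly that the additional freedom of Type 9 is not a diffeomorphism.

\paragraph{Relation to massive gravity.}
The count for Types 3 and 8 has a covariant explanation. Set $\gamma=0$ in \eqref{cov} and vary the tetrad by a local Lorentz transformation, keeping $g$ and $B^A$ fixed. The resulting equation says that $e_A{}^\mu\partial_\mu B_C$ is symmetric in $A$ and $C$. This matrix is then a square root of $g^{-1}f$, where $f_{\mu\nu}=\partial_\mu B\cdot\partial_\nu B$. The same step is familiar from the tetrad form of massive gravity \cite{HR}. On each smooth branch of the square root, the action becomes
\begin{equation}\label{drgt}
S=\int\sqrt{-g}\,\Bigl[-\kappa R(g)+\tr\sqrt{g^{-1}f}-\frac{B_AB^A}{4\zeta}\Bigr]\dd^4x .
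\end{equation}
This is the minimal de Rham--Gabadadze--Tolley model \cite{dRGT} with a quadratic potential for the St\"uckelberg fields, which are the components $B_A=2\zeta v_A$ of the vector torsion. It belongs to the generalized massive gravity of \cite{dRFT}, whose models were argued to keep the five degrees of freedom of a massive graviton. Type 8 differs from Type 3 only in the strength of the potential.

\section{Discussion}

We have found the secondary constraints asked for in \cite{BHKP} and shown where the algorithm ends. On the branches of Table~\ref{tab}, only general relativity and the purely axial theory have gauge freedom beyond diffeomorphisms. Type 8 has five degrees of freedom and Type 9 has one. The numbers for the other types agree with \cite{TB,T}, but in three of them the constraints behind the number are different.

In Type 3 the rotation constraints were classified as first class \cite{TB}, and local rotation invariance is used in \cite{TBB} to discard perturbation modes. By \eqref{exp38} they generate three secondary constraints and are second class on regular data. There is also an elementary check. A small static rotation $\rho(x)$ of the Minkowski tetrad leaves the metric flat, but it changes the action by $\zeta\int(\operatorname{curl}\rho)^2$ at second order.

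In Type 4 the trace constraint was imposed as the secondary constraint in \cite{T}. The constraint which actually arises is \eqref{type4}, and in our regular data the trace momentum $B\cdot\xi$ is an arbitrary constant. In Type 7 the eight primary constraints were classified as first class in \cite{T}. They are second class for $T_{\rm vec}\neq0$, as the uniqueness of \eqref{sol7} confirms.

The freedom in Type 9 resembles the failure of predictability found by Kopczy\'nski \cite{K} in the one-parameter theory. There it is confined to special solutions \cite{CCN}, which is consistent with \eqref{type2}. In Type 9 it is present on the whole branch with non-zero axial torsion, and it changes the metric.

We have not classified the sets on which the branch conditions fail, and the count can be different there. Except in Types 1 and 6, these sets contain the Minkowski tetrad, so linear mode counts about it need not agree with the table. We also make no claim about hyperbolicity or positivity of energy. For Types 3 and 8, the action \eqref{drgt} allows these questions to be studied with the methods of massive gravity.

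\begin{thebibliography}{99}
\bibitem{HS} K.~Hayashi and T.~Shirafuji, New general relativity, Phys. Rev. D \textbf{19}, 3524 (1979).
\bibitem{BHP} D.~Blixt, M.~Hohmann and C.~Pfeifer, Hamiltonian and primary constraints of new general relativity, Phys. Rev. D \textbf{99}, 084025 (2019).
\bibitem{BHKP} D.~Blixt, M.~Hohmann, M.~Kr\v{s}\v{s}\'ak and C.~Pfeifer, Hamiltonian analysis in new general relativity, arXiv:1905.11919.
\bibitem{TB} K.~Tomonari and D.~Blixt, Degrees of freedom of new general relativity: Type 2, Type 3, Type 5, and Type 8, Phys. Rev. D \textbf{112}, 084052 (2025), arXiv:2410.15056.
\bibitem{BN} M.~Blagojevi\'c and I.~A.~Nikoli\'c, Hamiltonian structure of the teleparallel formulation of GR, Phys. Rev. D \textbf{62}, 024021 (2000).
\bibitem{CCN} W.-H.~Cheng, D.-C.~Chern and J.~M.~Nester, Canonical analysis of the one-parameter teleparallel theory, Phys. Rev. D \textbf{38}, 2656 (1988).
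\bibitem{OS} A.~Oko\l\'ow and J.~\'Swie\.zewski, Hamiltonian formulation of a simple theory of the teleparallel geometry, Class. Quantum Grav. \textbf{29}, 045008 (2012).
\bibitem{T} K.~Tomonari, Degrees of freedom of new general relativity: Type 4, Type 7, and Type 9, arXiv:2411.11118.
\bibitem{TBB} K.~Tomonari, D.~Blixt and S.~Bahamonde, Gauge-invariant cosmological perturbations in Type 3 new general relativity and background-hierarchy bounds, arXiv:2605.16869.
\bibitem{GNH} M.~J.~Gotay, J.~M.~Nester and G.~Hinds, Presymplectic manifolds and the Dirac--Bergmann theory of constraints, J. Math. Phys. \textbf{19}, 2388 (1978).
\bibitem{FJ} L.~Faddeev and R.~Jackiw, Hamiltonian reduction of unconstrained and constrained systems, Phys. Rev. Lett. \textbf{60}, 1692 (1988).
\bibitem{HR} K.~Hinterbichler and R.~A.~Rosen, Interacting spin-2 fields, JHEP \textbf{07}, 047 (2012).
\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Resummation of massive gravity, Phys. Rev. Lett. \textbf{106}, 231101 (2011).
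\bibitem{dRFT} C.~de Rham, M.~Fasiello and A.~J.~Tolley, Stable FLRW solutions in generalized massive gravity, arXiv:1410.0960.
\bibitem{K} W.~Kopczy\'nski, Problems with metric-teleparallel theories of gravitation, J. Phys. A \textbf{15}, 493 (1982).
\end{thebibliography}

\end{document}
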